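\documentclass[oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\Z}{\mathbf Z}
\newcommand{\sub}{\subseteq}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Elementary classes in Thompson's group]{A short proof of Brin's theorem on\\
elementary amenable subgroups of $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We give a short proof of Brin's theorem \cite{Brin} that Thompson's group $F$ has elementary amenable subgroups of every non-limit class up to $\omega^2+1$. The earlier proofs build a group for each class and then compute its class exactly. We build one group and only bound its class from below. This is enough because, as we show, the classes of the subgroups of an elementary amenable group never skip a successor ordinal.

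\subsection{Background}

The group $F$ consists of the increasing piecewise linear homeomorphisms of $I=[0,1]$ with finitely many breakpoints, all dyadic rational, and with slopes that are integral powers of $2$. See \cite{CFP}.

Brin's examples come from iterated permutation wreath products and their extensions by a shift. The first such extension was found independently by Navas \cite[Example 6.3]{Navas}. Bleak, Brin and Moore \cite{BBM} later found finitely generated subgroups of $F$ of class $\alpha+2$ for all $\alpha<\varepsilon_0$, by a much longer analysis of generating sets. Among all countable groups, every countable successor ordinal occurs as a class, by Olshanskii and Osin \cite[Corollary 1.6]{OO}.

\subsection{The classes $EG_\alpha$ and $EG$}

Write $EG_0$ for the class of groups that are finite or abelian. A group is in $EG_{\alpha+1}$ if it is an extension with kernel and quotient in $EG_\alpha$, or a directed union of groups in $EG_\alpha$. At limit ordinals one takes the union of the earlier classes. The class $EG$ of \emph{elementary amenable} groups is the closure of $EG_0$ under subgroups, quotients, extensions and directed unions. We quote one result about these classes.

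\begin{prop}[{Chou \cite[Propositions 2.1 and 2.2]{Chou}}]\label{chou}
Subgroups and quotients of groups in $EG_\alpha$ lie in $EG_\alpha$, and $EG=\bigcup_\alpha EG_\alpha$.
\end{prop}

In particular, using direct limits in place of directed unions, as in \cite{Brin}, gives the same classes. The \emph{elementary class} $c(G)$ of $G\in EG$ is the least $\alpha$ with $G\in EG_\alpha$. It is never a limit ordinal, and it does not increase on passing to a subgroup or a quotient.

\subsection{Results}

Our goal is the following, which is Theorem 1 of \cite{Brin}.

\begin{thm}[Brin]\label{main}
Every non-limit ordinal $\alpha\le\omega^2+1$ is the elementary class of some subgroup of $F$.
\end{thm}

The reduction to a lower bound holds for abstract groups.

\begin{thm}\label{ivt}
If $G\in EG$ and $\beta<c(G)$, then $G$ has a subgroup of elementary class exactly $\beta+1$.
\end{thm}

We keep Brin's construction and change its analysis in two ways. First, Theorem \ref{ivt} removes the need for upper bounds on classes, and with them the control of infinite direct sums called property $\Sigma$ in \cite{Brin}. Second, we bound the class of the action on a single orbit. Thus we never have to show that an action is faithful, identify a group as a wreath product, or study the normal subgroups of an infinitely iterated product. In exchange, we do not exhibit generators for the subgroup of each class, as \cite{Brin} and \cite{BBM} do.

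\subsection{Section contents}

Section \ref{constr} shows how to adjoin a generator to a subgroup of $F$ while staying in $EG$. Section \ref{classes} proves Theorem \ref{ivt} and shows that the new generator raises our lower bound by $\omega$. Section \ref{mainsec} deduces Theorem \ref{main}. Apart from Proposition \ref{chou}, we quote only the transitivity of $F$ on dyadic partitions with a given number of points.

\section{Construction techniques}\label{constr}

\subsection{Wandering sets}

Groups act on the right, and $G^f=f^{-1}Gf$. For $G\le F$, the support $\Supp(G)$ is the set of points of $I$ moved by some element of $G$. Any set that contains $\Supp(G)$ is $G$-invariant.

\begin{defn}\label{wander}
A non-empty set $X\sub I$ \emph{wanders} under $G\le F$ if each $g\in G$ either fixes $X$ pointwise or has $Xg\cap X=\emptyset$, and the latter holds for at least one $g$.
\end{defn}

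If $X$ wanders under $G$, then $X\sub\Supp(G)$ and every non-empty subset of $X$ wanders under $G$. Further, if $g,g'\in G$ and $Xg$ meets $Xg'$, then $g$ and $g'$ agree on $X$.

\begin{lemma}\label{wreath}
Let $A,H\le F$, let $X$ wander under $H$, and assume $\Supp(A)\sub X$. Put $K=\gen{A,H}$.
\begin{enumerate}
\item[(a)] Each $k\in K$ agrees on $X$ with a product $ah$, where $a\in A$ and $h\in H$.
\item[(b)] If $A$ and $H$ are in $EG$, then so is $K$.
\item[(c)] A set that wanders under $A$ also wanders under $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h\in H$, the group $A^h$ has support in $Xh$. It depends only on $h|_X$, hence only on the set $Xh$. Distinct sets $Xh$ are disjoint, so the $A^h$ generate a direct sum $B$ of copies of $A$, one on each of these sets. Since $H$ normalizes $B$, we have $B\trianglelefteq K=BH$. This gives (b). It also gives (a), since an element of $B$ agrees on $X$ with its component in $A$.

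Let $Y$ wander under $A$, so that $Y\sub X$. Suppose that $Yk$ meets $Y$, and take $a$ and $h$ as in (a). Then $Xh$ meets $X$, so $h$ fixes $X$ pointwise and $k$ agrees with $a$ on $X$. Now $Ya$ meets $Y$, so $a$ and $k$ fix $Y$ pointwise. This gives (c).
\end{proof}

\subsection{Adjoining a shift}\label{shift}

Let $G\le F$ be finitely generated and elementary amenable, let $f\in F$, and let $\emptyset\ne W\sub J\sub I$. Assume that
\begin{equation}\label{setup}
\Supp(G)\sub J\smallsetminus W
\qquad\text{and}\qquad
Jf\text{ wanders under }G.
\end{equation}
For $i\in\Z$ and $n\ge1$, put
\[
J_i=Jf^i,\qquad G_i=G^{f^i},\qquad K_n=\gen{G_0,\dots,G_{n-1}},\qquad V=\gen{G,f}.
\]
Since $J_1\sub\Supp(G)\sub J\smallsetminus W$, the sets $J_i$ decrease as $i$ grows, and they miss $W$ for $i\ge1$. The group $G_i$ has support in $J_i$, and $J_{i+1}$ wanders under it. Applying Lemma \ref{wreath} inductively to $K_{n+1}=\gen{G_n,K_n}$, with $X=J_n$, we get for all $n\ge1$ that
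\begin{equation}\label{tower}
K_n\in EG,\qquad \Supp(K_n)\sub J\smallsetminus W,\qquad J_n\text{ wanders under }K_n.
\end{equation}

\begin{prop}\label{adjoin}
The group $V$ is in $EG$, and $W$ wanders under $V$.
\end{prop}

\begin{proof}
Let $H_n=\gen{G_{-n},\dots,G_{-1}}$. Conjugating \eqref{tower} by $f^{-n}$ shows that $H_n\in EG$ and that $J$ wanders under $H_n$. Thus Lemma \ref{wreath} applies to $\gen{K_n,H_n}$ with $X=J$. The increasing union of these groups is $M=\gen{G_i\mid i\in\Z}$, so $M\in EG$. Since $M\trianglelefteq V=M\gen f$, also $V\in EG$.

Each $K_n$ fixes $W$ pointwise, so by Lemma \ref{wreath}(a) each $m\in M$ agrees on $W$ with an element of some $H_n$. Hence $m$ fixes $W$ pointwise whenever $Wm$ meets $J$.

Now let $v\in V$ and suppose that $Wv$ meets $W$. Replacing $v$ by its inverse if necessary, write $v=mf^{-j}$ with $m\in M$ and $j\ge0$. Then $Wm$ meets $Wf^j\sub J_j\sub J$. So $m$ fixes $W$ pointwise, and $W$ meets $J_j$. This forces $j=0$, and $v=m$ fixes $W$ pointwise. Finally, $Wf\sub J_1$ is disjoint from $W$.
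\end{proof}

\subsection{Remarks}

Definition \ref{wander} is Brin's notion of a pre-wreath structure without its faithfulness axiom. Lemma \ref{wreath} and Proposition \ref{adjoin} correspond to parts of \cite[Propositions 2.5 and 2.13]{Brin}. The group $V$ and the idea of reserving the set $W$ are Brin's. Groups such as $M$ go back to Hall \cite{Hall}.

\section{Elementary classes}\label{classes}

\subsection{Intermediate classes}

Osin \cite[Theorem 2.1]{Osin} showed that all of $EG$ can be built using only directed unions and extensions with finite or abelian quotient. Theorem \ref{ivt} rests on the same principle and can be deduced from his result, although we have not seen it stated. Here is a direct proof.

\begin{proof}[Proof of Theorem \ref{ivt}]
Call a subgroup of $G$ \emph{small} if it is in $EG_\beta$. If the theorem fails, then every subgroup of $G$ in $EG_{\beta+1}$ is small. We prove by induction on $\gamma$ that
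\[
\text{if $N\trianglelefteq H\le G$, with $N$ small and $H/N\in EG_\gamma$, then $H$ is small.}
\]
If $\gamma=0$, then $H\in EG_{\beta+1}$, so $H$ is small. There is nothing to prove at limit ordinals. For $H/N\in EG_{\gamma+1}$ there are two cases. If $N\le L\trianglelefteq H$ with $L/N$ and $H/L$ in $EG_\gamma$, then the inductive hypothesis shows first that $L$ is small and then that $H$ is small. If $H/N$ is a directed union of groups $H_i/N\in EG_\gamma$, then each $H_i$ is small, so $H$ is in $EG_{\beta+1}$ and is again small.

Taking $N=1$ and $H=G$ gives $c(G)\le\beta$, a contradiction.
\end{proof}

\subsection{The class of an orbit}

For an elementary amenable $G\le F$ and a point $x\in I$, let $c(G,x)$ be the class of the permutation group that $G$ induces on the orbit $xG$. This depends only on $G$ and the orbit. For $L\le G$ and $f\in F$, we have
\[
c(L,x)\le c(G,x)\le c(G)\qquad\text{and}\qquad c(G^f,xf)=c(G,x),
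\]
where the inequalities come from Proposition \ref{chou}.

The next two lemmas adapt to orbits the commutator argument and the doubling of \cite[Lemmas 2.8, 3.3 and 3.4]{Brin}.

\begin{lemma}\label{up}
In the setting of Lemma \ref{wreath}, let $A$ and $H$ be finitely generated and in $EG$, and let $y\in\Supp(A)$. Then
\[
c(K,y)>\min\{c(A,y),\,c(H,y)\}.
\]
\end{lemma}

\begin{proof}
Let $P$ be the group that $K$ induces on $yK$. Choose $a\in A$ with $ya\ne y$ and $h\in H$ with $Xh\cap X=\emptyset$. The points $ya^i$ are distinct because $a$ is increasing, and $yha=yh\ne yah$. So $P$ is neither finite nor abelian. Being finitely generated, $P$ is not a directed union of proper subgroups. It is therefore an extension of two groups of smaller class. That is, there is $N\trianglelefteq K$ such that both $K/N$ and the image $\overline N$ of $N$ in $P$ have class less than $c(P)=c(K,y)$.

Suppose first that $N$ preserves the set $X$. Being normal, it preserves every translate of $X$ by an element of $H$. Since $X$ wanders under $H$, the group $H\cap N$ fixes all these translates pointwise, and so acts trivially on $yH$. As $H/(H\cap N)$ embeds in $K/N$, we get $c(H,y)\le c(K/N)<c(K,y)$.

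Otherwise $Xt\ne X$ for some $t\in N$. By Lemma \ref{wreath}(a), $Xt$ is a translate of $X$ by an element of $H$, so it misses $X$. For every $b\in A$, the element $t^{-1}b^{-1}t$ has support in $Xt$, so $t^{-1}b^{-1}tb\in N$ agrees with $b$ on $X$. Hence restriction to $yA\sub X$ maps a subgroup of $\overline N$ onto the group that $A$ induces on $yA$. We get $c(A,y)\le c(\overline N)<c(K,y)$.
\end{proof}

\begin{lemma}\label{wayup}
In the setting of Section \ref{shift}, if $c(G,x)\ge\alpha$ for all $x\in Jf$, then $c(V,w)\ge\alpha+\omega$ for all $w\in W$.
\end{lemma}

\begin{proof}
We show by induction on $k$ that
\[
c(K_n,y)\ge\alpha+k\qquad\text{for $n=2^k$ and all $y\in J_n$.}
\]
The case $k=0$ is the hypothesis. For the inductive step, write $K_{2n}=\gen{A,K_n}$ with $A=K_n^{f^n}$. By \eqref{tower}, we have $J_{2n}\sub\Supp(A)\sub J_n$, and $J_n$ wanders under $K_n$. If $y\in J_{2n}$, then $y$ and $yf^{-n}$ are both in $J_n$. So $c(K_n,y)$ and $c(A,y)=c(K_n,yf^{-n})$ are both at least $\alpha+k$, and Lemma \ref{up} gives $c(K_{2n},y)\ge\alpha+k+1$.

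If $w\in W$ and $n=2^k$, then $wf^n$ lies in $J_n$ and in the orbit $wV$. Thus $c(V,w)\ge c(K_n,wf^n)\ge\alpha+k$, and this holds for every $k$.
\end{proof}

\section{The main theorem}\label{mainsec}

\subsection{Choosing elements of $F$}\label{room}

An increasing finite sequence of dyadic rationals in $(0,1)$ can be carried to any other of the same length by an element of $F$ \cite[Lemma 4.2]{CFP}. We use the following consequence.

\emph{If a closed interval $J$ and a non-empty open interval $U$ lie in an open interval $L\sub(0,1)$, then some $f\in F$ with support in a compact subset of $L$ has $Jf\sub U$.}

Indeed, choose dyadic rationals $p<a<b<q$ and $p<a'<b'<q$ in $L$ with $J\sub[a,b]$ and $[a',b']\sub U$. Take an element of $F$ that sends $(p,a,b,q)$ to $(p,a',b',q)$, and redefine it as the identity outside $[p,q]$.

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{main}]
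Let $F_c$ be the group of elements of $F$ that are the identity near $0$ and $1$. We build finitely generated elementary amenable groups $V_0\le V_1\le\cdots\le F_c$ and open intervals $W_n$ so that
\[
\text{$W_n$ wanders under $V_n$,}\qquad\text{and}\qquad c(V_n,w)\ge\omega\cdot n\quad\text{for all $w\in W_n$.}
\]
To start, take $f_0\in F_c$ that moves a point $x$. Let $V_0=\gen{f_0}$, and let $W_0$ be the open interval between $x$ and $xf_0$.

Suppose that $V_n$ and $W_n$ are given. The support of $V_n$ is bounded away from $0$ and $1$. So some closed interval $J\sub(0,1)$ contains both this support and a non-empty open interval $W_{n+1}$ that misses it. Choose $f_{n+1}\in F_c$ with $Jf_{n+1}\sub W_n$. Then \eqref{setup} holds with $G=V_n$, $f=f_{n+1}$ and $W=W_{n+1}$. By Proposition \ref{adjoin} and Lemma \ref{wayup}, the group $V_{n+1}=\gen{V_n,f_{n+1}}$ has the required properties.

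The union of the $V_n$ is elementary amenable, and its class is at least $\omega\cdot n$ for every $n$. Since a class is never a limit ordinal, it exceeds $\omega^2$. By Theorem \ref{ivt}, this union has a subgroup of class $\beta+1$ for every $\beta\le\omega^2$. The trivial subgroup has class $0$.
\end{proof}

\subsection{One step farther}

The proof of Theorem \ref{main} is complete. We add that uniform choices put all of its classes, and also $\omega^2+2$, inside one elementary amenable group with two generators. That the class $\omega^2+2$ occurs in $F$ is already known from \cite{BBM}.

Let $U$ and $W$ be disjoint non-empty open intervals in a closed interval $J$, and let $J$ lie in an open interval $L$ whose closure is in $(0,1)$. By Section \ref{room}, there is $t\in F$ with $Lt\sub U$, and then $f\in F$ with support in $L$ and with $Jf\sub Wt$. Put
\[
f_n=t^nft^{-n},\qquad W_n=Wt^{-n},\qquad V_n=\gen{f_0,\dots,f_n}.
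\]
Since $Wf^j\sub Jf\sub U$ for $j\ge1$, the set $W_0$ wanders under $V_0$. Also
\[
\Supp(V_n)\sub Lt^{-n}\sub Jt^{-n-1}\smallsetminus W_{n+1}
\qquad\text{and}\qquad
(Jt^{-n-1})f_{n+1}\sub W_n,
\]
so these are valid choices in the inductive step above.

The normal closure of $f$ in $\Gamma=\gen{f,t}$ is the increasing union of the groups $t^{-n}V_{2n}t^n$, and the quotient by it is cyclic. Hence $\Gamma\in EG$ and $c(\Gamma)>\omega^2$. No finitely generated group has class $\omega^2+1$, because $EG_{\omega^2}$ is closed under extensions. So $c(\Gamma)\ge\omega^2+2$, and by Theorem \ref{ivt} the group $\Gamma$ has subgroups of every non-limit class up to $\omega^2+2$.

\end{document}
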